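\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Finite length for $\GL_2$ by degenerating a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

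\begin{abstract}
Let $F$ be a finite extension of $\bQ_p$, with $p$ odd.
We give a short, self-contained proof of the theorem of Dotto, Le, Le~Hung and Morra on the finite length of
mod~$p$ representations of $\GL_2(F)$ subject to the Casimir condition.
The proof does not use Zhao's faithfulness theorem, and it shows that the finiteness hypothesis on the action of the centre is automatic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\bQ_p$, with ring of integers $\cO$ and uniformizer $\varpi$, and a finite coefficient field $\bF$ of characteristic $p$.
A basic question about the smooth $\bF$-representations of $\GL_2(F)$ that occur in the cohomology of Shimura curves is whether they have finite length.
Positive answers were obtained in \cite{BHHMS2,BHHMSFL} for unramified $F$, under genericity hypotheses.
For general $F$, Sorgdrager \cite{Sor,Sor-thesis} introduced a Casimir annihilation condition, and verified it for the Hecke eigenspaces attached to absolutely irreducible Galois representations.
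Dotto, Le, Le~Hung and Morra \cite{DLLM} then showed that this condition, together with a central character, forces finite length.
The case $[F:\bQ_p]=2$ already followed from the work of Sorgdrager and Timmins \cite{Tim}.

The argument of \cite{DLLM} is brief because it rests on a theorem of Zhao \cite[Thm.~1.1]{Zhao}:
the dual of an infinite-dimensional representation satisfying the Casimir condition is finitely generated and faithful over the Iwasawa algebra of a certain compact torus $T$.
Finite generation is easy, and the difficulty lies in faithfulness.
Zhao proves it using Frobenius pairs, control theorems for localized annihilator ideals along a tower of uniform subgroups, and a case analysis on the zero locus of the Casimir ideal.

In this note we prove the theorem of \cite{DLLM} without any of this machinery.
The point is that, for representations of the whole group $\GL_2(F)$, faithfulness has nothing to do with the Casimir condition.
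If an element of $\bF[\![T]\!]$ kills a representation, so do its $p$-power powers, which live on smaller and smaller subgroups of $T$.
Suitable conjugates of these subgroups converge to a unipotent group, and by smoothness the relation survives in the limit.
Such a relation is then ruled out by the Stone--Weierstrass theorem, unless $\SL_2(F)$ acts trivially.

We use the following notation.
\begin{enumerate}
\item $G:=\GL_2(F)$, and $\pi^\vee$ is the Pontryagin dual of a smooth $\bF[G]$-module $\pi$.
\item $T:=\exp\bigl(p^2\cO\mat{0}{1}{\varpi}{0}\bigr)\subset \SL_2(F)$ is the torus of \cite{Zhao}.
\item $H\subset\SL_2(F)$ is the uniform open subgroup of \cite{Zhao}, $\Lambda:=\bF[\![H]\!]$ carries the filtration defined there, and $J\subset\gr\Lambda$ is the Casimir ideal.
These are recalled before Lem.~\ref{lem:casimir}.
\end{enumerate}

\begin{defn}[{\cite{DLLM}}]
A smooth $\bF[G]$-module $\pi$ belongs to $\cD$ if $\pi^\vee$ is a finitely generated $\Lambda$-module and, for some good filtration on $\pi^\vee$, a power of $J$ kills $\gr\pi^\vee$.
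\end{defn}

\begin{thm}\label{thm:main}
Let $p>2$. Every $\pi\in\cD$ has the following three properties.
\begin{enumerate}
\item It is an $\bF[G]$-module of finite length.
\item It is a finitely generated $\bF[G]$-module.
\item It is $Z$-finite, i.e.\ the image of $\bF[F^\times]$ in $\End_{\bF}(\pi)$ is finite-dimensional.
\end{enumerate}
\end{thm}

The main theorem of \cite{DLLM} says that (1), (2) and (3) are equivalent for $\pi\in\cD$.
It is therefore contained in Thm.~\ref{thm:main}, as are its applications to Hecke eigenspaces.

\begin{rmk}
The Casimir condition and the hypothesis $p>2$ serve only to show that $\dim\pi^T<\infty$.
For every $p$, the proof shows that a smooth $\bF[G]$-module $\pi$ with $\dim\pi^T<\infty$ has finite length.
On the other hand, we do not recover all of \cite[Thm.~1.1]{Zhao}, which covers $\Lambda$-modules with no action of $G$, and also quaternion division algebras.
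\end{rmk}

\begin{rmk}
Several ingredients are due to others.
Lem.~\ref{lem:ideals} is a special case of a theorem of Hu, Morra and Schraen \cite[Thm.~1.1]{HMS}, who deduced from it faithfulness over the Iwasawa algebra of a unipotent subgroup. It is also close to Chai's rigidity theorem \cite{Chai}.
We give a proof different from the one in \cite{HMS}, based on Kaplansky's version of the Stone--Weierstrass theorem \cite{Kap}.
Lem.~\ref{lem:casimir} is the easy half of Zhao's theorem, and a similar statement for the same torus appears in \cite[\S3]{Ding}.
The idea of controlling chains of subrepresentations by their rank over $\bF[\![T]\!]$ comes from \cite{DLLM}.
The main new step is the passage from $T$ to the unipotent group in Lem.~\ref{lem:faithful}, which is in the spirit of the classical Mautner argument.
\end{rmk}

\section{Proof of Thm.~\ref{thm:main}}

We need three lemmas. The first two give faithfulness, and the third gives finite generation.

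Let $A:=\bF[\![\cO]\!]$ be the Iwasawa algebra of the additive group $\cO$.
It is a power series ring in $[F:\bQ_p]$ variables.
We write $[b]\in A$ for the group element $b\in\cO$, and $\fm$ for the maximal ideal, which is generated by the elements $[b]-1$.
We view elements $\mu\in A$ as $\bF$-valued measures on $\cO$.
Each $a\in\cO$ defines a continuous $\bF$-algebra endomorphism $a_*$ of $A$, with $a_*[b]=[ab]$.
For $q:=|\bF|$ we have
\begin{equation}\label{eq:frob}
q_*\mu=\mu^q\qquad(\mu\in A),
\end{equation}
since both sides are continuous $\bF$-algebra endomorphisms sending $[b]$ to $[qb]$.

\begin{lemma}\label{lem:ideals}
Let $I\subset A$ be an ideal such that $a_*I\subset I$ for all nonzero $a\in\cO$.
Then either $I=0$ or $I$ contains a power of $\fm$.
\end{lemma}

\begin{proof}
Suppose that $I$ contains no power of $\fm$, and choose a prime $\fp\supset I$ with $\dim A/\fp=1$.
The normalization of the complete local domain $A/\fp$ is $\bF'[\![t]\!]$ for some finite extension $\bF'/\bF$.
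This gives a continuous homomorphism $\psi\colon A\to\bF'[\![t]\!]$ which kills $I$ but not $\fm$.
So $\chi(b):=\psi([b])$ is a nontrivial continuous character of $\cO$.
Put $\chi_a(b):=\chi(ab)$, and let $\mu\in I$. Then
\[
\int\chi_a\,d\mu=\psi(a_*\mu)=0\qquad\text{for all }a\in\cO,
\]
where the case $a=0$ holds because $\mu\in\fm$.

Let $K:=\bF'(\!(t)\!)$, and let $S$ be the uniform closure of the $K$-span of the $\chi_a$ in the space of continuous functions $\cO\to K$.
Integration against $\mu$ is continuous, so it vanishes on $S$.
Since $\chi_0=1$ and $\chi_a\chi_{a'}=\chi_{a+a'}$, the space $S$ is a $K$-algebra.
Moreover, the $\chi_a$ separate the points of $\cO$.
Otherwise $\chi$ would be trivial on $b\cO$ for some $b\neq0$, hence of $p$-power order, whereas $K^\times$ has no $p$-torsion.
By Stone--Weierstrass, $S$ therefore contains every locally constant function, and so $\mu=0$.

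For completeness, here is the Stone--Weierstrass argument in the case at hand.
Suppose that $\phi\in S$ takes values in $\bF'[\![t]\!]$, and write $\phi=\sum_{i\geq0}\phi_it^i$ with $\phi_i\colon\cO\to\bF'$ locally constant.
The powers $\phi^{|\bF'|^r}$ converge uniformly to $\phi_0$.
Hence $S$ contains $\phi_0$ and $(\phi-\phi_0)/t$, and by induction it contains every $\phi_i$.
Taking $\phi=\chi_a$, we see that the locally constant $\bF'$-valued functions in $S$ separate points.
The indicator functions of their level sets are polynomials in them, and so lie in $S$.
By compactness, every compact open subset of $\cO$ is a finite Boolean combination of these level sets, so its indicator function lies in $S$ too.
\end{proof}

We now place $T$ in a family of subgroups. For $c\in\cO$, define a homomorphism
\[
\tau_c\colon\cO\to\SL_2(\cO),\qquad \tau_c(b):=\exp\Bigl(p^2b\begin{pmatrix}0&1\\c&0\end{pmatrix}\Bigr).
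\]
Then $\tau_\varpi$ identifies $\cO$ with $T$, while $\tau_0(b)=\mat{1}{p^2b}{0}{1}$ is unipotent.
The exponential series has coefficients $p^{2m}/m!\in\bZ_p$, so
\begin{equation}\label{eq:cong}
\tau_c(b)\equiv\tau_0(b)\pmod{cM_2(\cO)}.
\end{equation}
For nonzero $a\in\cO$, put $d_a:=\mat{a}{0}{0}{1}$.
Since $d_a^{-1}\mat{0}{a}{ac}{0}d_a=\mat{0}{1}{a^2c}{0}$, we have
\begin{equation}\label{eq:conj}
d_a^{-1}\,\tau_c(ab)\,d_a=\tau_{a^2c}(b).
\end{equation}

\begin{lemma}\label{lem:faithful}
Let $\pi$ be any smooth $\bF[G]$-module.
If a nonzero element of $\bF[\![T]\!]$ kills $\pi$, then $\SL_2(F)$ acts trivially on $\pi$.
\end{lemma}

\begin{proof}
For each $c\in\cO$, let $A$ act on $\pi$ through $\tau_c$, so that $\mu$ sends $v$ to $\int\tau_c(b)v\,d\mu(b)$.
Let $I_c\subset A$ be the annihilator of $\pi$ for this action.
By assumption $I_\varpi\neq0$. By \eqref{eq:conj},
\begin{equation}\label{eq:ideals}
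a_*\mu\in I_c\iff\mu\in I_{a^2c}\qquad(a\neq0).
\end{equation}

We claim that $I_\varpi\subset I_0$.
Let $\mu\in I_\varpi$ and $v\in\pi$.
Choose $r$ so large that $v$ is fixed by $1+cM_2(\cO)$, where $c:=q^{2r}\varpi$.
By \eqref{eq:frob} we have $(q^r)_*\mu=\mu^{q^r}\in I_\varpi$, so $\mu\in I_c$ by \eqref{eq:ideals}.
By \eqref{eq:cong} we have $\tau_0(b)v=\tau_c(b)v$ for all $b\in\cO$. Therefore
\[
\int\tau_0(b)v\,d\mu(b)=\int\tau_c(b)v\,d\mu(b)=0,
\]
and the claim follows.

In particular $I_0\neq0$.
Taking $c=0$ in \eqref{eq:ideals} shows that $I_0$ is stable under $a_*$ for all $a\neq0$.
By Lem.~\ref{lem:ideals}, it contains $([1]-1)^{p^m}=[p^m]-1$ for some $m$.
Thus the unipotent matrix $\tau_0(p^m)\neq1$ acts trivially on $\pi$.
So do its $G$-conjugates, and these generate $\SL_2(F)$.
\end{proof}

We next recall the definition of $J$ from \cite[\S\S2.1--2.2]{Zhao}, assuming $p>2$.
It involves coordinates which require $\bF$ to be large enough.
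For smaller $\bF$ the Casimir condition is read after a finite extension of scalars, which does not change $\dim\pi^T$.

Let $e$ and $f$ be the ramification index and residue degree of $F$.
Let $\alpha^i\varpi^j$ ($0\le i<f$, $0\le j<e$) be the $\bZ_p$-basis of $\cO$ used in \emph{loc.\ cit.}, and put
\[
E^+:=\mat{0}{1}{0}{0},\qquad E^-:=\mat{0}{0}{\varpi}{0},\qquad E^0:=\mat{\varpi}{0}{0}{-\varpi}.
\]
The group $H=\exp\bigl(p^2(\cO E^+\oplus\cO E^-\oplus\cO E^0)\bigr)$ has the ordered basis $u^\epsilon_{ij}:=\exp(p^2\alpha^i\varpi^jE^\epsilon)$, where $\epsilon\in\{+,-,0\}$.
Its $p$-valuation $\omega(g)$ differs by a constant from $w(g-1)$, where
\[
w\mat{a}{b}{c}{d}:=\min\bigl\{v_p(a),\ v_p(b)+\tfrac1{2e},\ v_p(c)-\tfrac1{2e},\ v_p(d)\bigr\}.
\]
Note that $w(YY')\geq w(Y)+w(Y')$.
The algebra $\Lambda$ carries the decreasing filtration attached to $\omega$.
Thus $g-1$ has degree at least $\omega(g)$, with equality for the basis elements; degrees are then rescaled to be integers.
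The ring $\gr\Lambda$ is a polynomial ring in the variables
\[
x^\epsilon_{kj}:=\sum_i\gamma_{ki}\gr(u^\epsilon_{ij}-1)\qquad(0\le k<f,\ 0\le j<e),
\]
and $J$ is generated by the coefficients of the polynomials
\[
P^0_k(X)^2+4X\,P^+_k(X)P^-_k(X),\qquad\text{where }P^\epsilon_k(X):=\sum_j\lambda_{kj}x^\epsilon_{kj}X^{e-1-j}.
\]
Here $(\gamma_{ki})\in\GL_f(\bF)$ and $\lambda_{kj}\in\bF^\times$ are constants independent of $\epsilon$. Their values will not matter.

\begin{lemma}\label{lem:casimir}
If $p>2$ and $\pi\in\cD$, then $\pi^T$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $t_{ij}:=\tau_\varpi(\alpha^i\varpi^j)\in T\subset H$.
Then $t_{ij}=\exp(Y^++Y^-)$ and $u_{ij}^\pm=1+Y^\pm$, where $Y^\pm:=p^2\alpha^i\varpi^jE^\pm$ satisfy $w(Y^+)=w(Y^-)>2$.
Expanding the exponential gives $t_{ij}=u^+_{ij}u^-_{ij}g$ with $\omega(g)>\omega(u^+_{ij})=\omega(u^-_{ij})$.
Hence $t_{ij}-1$ has symbol $\gr(u^+_{ij}-1)+\gr(u^-_{ij}-1)$, and so
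\[
y_{kj}:=\sum_i\gamma_{ki}(t_{ij}-1)\qquad\text{has symbol}\qquad x^+_{kj}+x^-_{kj}.
\]

At an $\overline{\bF}$-point where $J$ and all these symbols vanish, we have $(P_k^0)^2=4X(P_k^+)^2$ in $\overline{\bF}[X]$.
Since $p>2$, the parity of the degrees forces $P^0_k=P^+_k=0$, so the point is the origin.
By the Nullstellensatz, the ideal generated by the symbols and any given power of $J$ has finite codimension in $\gr\Lambda$.

Give $M:=\pi^\vee$ a good filtration for which a power of $J$ kills $\gr M$.
By the above, $\gr M/\sum_{k,j}(x^+_{kj}+x^-_{kj})\gr M$ is finite-dimensional.
So there is an integer $d_0$ such that
\[
\Fil^dM\subset\sum_{k,j}y_{kj}M+\Fil^{d+1}M\qquad\text{for all }d\geq d_0.
\]
A vector of $\pi^T$ is a linear form on $M$ that kills each $y_{kj}M$ and, by continuity, kills $\Fil^dM$ for large $d$.
By descending induction it kills $\Fil^{d_0}M$.
Therefore $\dim\pi^T\leq\dim M/\Fil^{d_0}M<\infty$.
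\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Identify $A$ with $\bF[\![T]\!]$ through $\tau_\varpi$.
By Lem.~\ref{lem:casimir} and the topological Nakayama lemma, $\pi^\vee$ is finitely generated over the Noetherian domain $A$.
The same then holds for $\sigma^\vee$, for every $\bF[G]$-subquotient $\sigma$ of $\pi$.
In particular $\sigma^T$ is finite-dimensional, and the rank $\rk\sigma$ of $\sigma^\vee$ over $A$ is finite and additive in exact sequences.
If $\rk\sigma=0$, then some $\mu\neq0$ kills $\sigma^\vee$.
In that case $(-1)_*\mu$ kills $\sigma$, and $\SL_2(F)$ acts trivially on $\sigma$ by Lem.~\ref{lem:faithful}.

A descending chain of subrepresentations of $\pi$ gives an ascending chain of $A$-submodules of $\pi^\vee$, so it stabilizes.
Now let $\pi_1\subset\pi_2\subset\cdots$ be an ascending chain.
The ranks $\rk\pi_i$ are nondecreasing and bounded by $\rk\pi$, so after discarding finitely many terms we may assume that they are all equal.
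Then $\rk(\pi_i/\pi_1)=0$, so $\SL_2(F)$ acts trivially on $\pi_i/\pi_1$ for every $i$.
Thus all the $\pi_i/\pi_1$ lie in the finite-dimensional space $(\pi/\pi_1)^T$, and this chain stabilizes as well.
This proves (1), and hence (2).

Finally, by (2) there is an open subgroup $H'\subset H$ such that $\pi^{H'}$ generates $\pi$.
This space is stable under the centre, and it is finite-dimensional because $\pi^\vee$ is finitely generated over $\Lambda$.
An element of $\bF[F^\times]$ that kills $\pi^{H'}$ kills $\pi$, which proves (3).
\end{proof}

\end{document}
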